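\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Uniform Martin's conjecture, one digit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\can}{2^{\NN}}
\newcommand{\dg}[1]{[#1]_{\equiv_T}}
\newcommand{\ax}[1]{$\mathsf{#1}$}

\begin{document}
\maketitle

\begin{abstract}
Bard proved that a non-constant uniformly Turing invariant function $f$ on the
degree of $x$ satisfies $f(x)\ge_T x$. We give a two-paragraph proof, which
avoids his construction of a computable uniformity function and involves no
coding. The first digit of $y$ is read from $f(y)$ by comparing $f(y(0)y)$
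with $f(0y)$ and $f(1y)$; one then deletes that digit and repeats. The
argument also shows that a single Turing functional, depending only on the
uniformity function, inverts $f$.
\end{abstract}

\section{Introduction to uniform Martin's conjecture}

The undecidable problems that arise in practice occupy very few Turing degrees.
Martin's conjecture proposes an explanation. Such problems relativize, so they
give functions on the degrees, and under determinacy there should be very few
such functions.

Let $(\Phi_i)_{i\in\NN}$ be the usual list of Turing functionals. For
$x,y\in\can$, we say that $x\equiv_T y$ \textbf{via} $(i,j)$ if $\Phi_i(x)=y$
and $\Phi_j(y)=x$. Given $A\subseteq\can$, a function $f:A\to\can$ is
\textbf{Turing invariant} if it sends Turing equivalent reals to Turing
equivalent reals. It is \textbf{uniformly Turing invariant} (\textbf{UTI}) if
some $u:\NN^2\to\NN^2$ satisfies
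\[
x\equiv_T y\text{ via }(i,j)\implies f(x)\equiv_T f(y)\text{ via }u(i,j)
\]
for all $x,y\in A$ and $i,j\in\NN$. We call $u$ a \textbf{uniformity function}
for $f$. It is not required to be computable.

A \textbf{cone} is a set $\{x\in\can\mid x\ge_T z\}$. \textbf{Turing
determinacy} (\ax{TD}) asserts that whenever a set of reals is closed under
$\equiv_T$, the set or its complement includes a cone. Martin \cite{martin}
derived it from the Axiom of Determinacy (\ax{AD}). Only the first half of his
conjecture concerns us here.

\begin{conj}[Martin, part I]
Assume \ax{ZF+DC+AD}. Every Turing invariant $f:\can\to\can$ has constant
degree on a cone, or satisfies $f(x)\ge_T x$ on a cone.
\end{conj}

The conjecture is open. Slaman and Steel \cite{ss} proved it for UTI functions,
after Steel \cite{steel} had settled part II for the same class. Lutz and
Siskind \cite{ls} proved it for order-preserving functions.

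\section{Inverting UTI functions, from local to global}

Bard \cite{bard} obtained the following form of the Slaman--Steel theorem. In
this statement and the next, the last sentence is not part of his formulation.
Our proof gives it with no extra work.

\begin{thm}[Bard]\label{global}
Assume \ax{ZF+DC+TD}, and let $f:\can\to\can$ be UTI on a cone. Then $f$ takes
a single value on a cone, or $f(x)\ge_T x$ on a cone. In the second case, one
Turing functional sends $f(x)$ to $x$ for all $x$ in a cone.
\end{thm}

He deduced it from a theorem about a single degree, which needs no determinacy
and is the main result of \cite{bard}. Our purpose is to prove that theorem
more simply.

\begin{thm}[Bard]\label{local}
Let $x\in\can$, and let $f:\dg x\to\can$ be UTI and not constant. Then
$f(x)\ge_T x$. In fact, one Turing functional, depending only on a uniformity
function for $f$, sends $f(y)$ to $y$ for all $y\equiv_T x$.
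\end{thm}

Bard's proof first shows that $f$ has a \emph{computable} uniformity function
\cite[Lemma 3.4]{bard}. For this he writes a pair of indices in unary in front
of the oracle, lets a universal functional act on the result, and erases the
indices again. Every equivalence is thereby factored into a word in finitely
many fixed ones. He then builds a sequence of reals that alternates between two
points according to the digits of $x$, and recovers $x$ from the join of their
images. Nakid Cordero \cite[Section 5]{nakid} follows this argument in the
enumeration degrees. The proof in Section~\ref{sec:proof} dispenses with both
stages.

For completeness we first recall the passage from the local theorem to the
global one, as in \cite{bard}.

\begin{proof}[Proof of Theorem~\ref{global}]
Take a cone on which $f$ has a uniformity function $u$. By \ax{TD}, it has a
subcone $C$ such that $f$ is non-constant on every degree in $C$, or constant
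on every degree in $C$. In the first case, apply Theorem~\ref{local} with the
same $u$ on each degree. In the second, each set $\{x\in C\mid f(x)(n)=1\}$ is
closed under $\equiv_T$, so $f(x)(n)$ is constant on the cone above some $z_n$.
Then $f$ is constant on the cone above $\bigoplus_n z_n$.
\end{proof}

\section{The proof}\label{sec:proof}

For $b\in\{0,1\}$ and $y\in\can$, write $by$ for $y$ with the digit $b$ put in
front, and $y^-$ for $y$ with its first digit deleted. Both have the same
degree as $y$. The real $y(0)y$ is thus $y$ with its first digit doubled.

\begin{proof}[Proof of Theorem~\ref{local}]
Fix $z\equiv_T x$ with $f(z)\ne f(x)$. Throughout, $y$ ranges over $\dg x$.

\smallskip
\emph{First, $f(0y)\ne f(1y)$.} Given $y$, the equivalences $0y\equiv_T x$ and
$1y\equiv_T z$ hold via one and the same pair $(i,j)$. Indeed, let $\Phi_i$
query the first digit of its oracle, let $\Phi_j$ query a digit at which $x$
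and $z$ differ, and let each then run the appropriate reduction. By uniformity,
one functional sends $f(0y)$ to $f(x)$ and $f(1y)$ to $f(z)$. The outputs
differ, so the inputs differ.

\smallskip
\emph{Now we compute $y$ from $f(y)$.} Each of $0y$, $1y$ and $y(0)y$ is
equivalent to $y$ via a pair that does not depend on $y$. By uniformity, there
are functionals $P_0,P_1,Q,D_0,D_1$ such that, for all $y$ and $b$,
\[
P_b(f(y))=f(by),\qquad Q(f(y))=f(y(0)y),\qquad D_b(f(by))=f(y).
\]
Given the oracle $f(y)$, use $P_0$ and $P_1$ to search for a place $k$ at which
$f(0y)$ and $f(1y)$ differ. Use $Q$ to find the unique $b$ such that
$f(by)(k)=f(y(0)y)(k)$. This $b$ is $y(0)$. Hence $y=by^-$, and
$D_b(f(y))=f(y^-)$. So fixed algorithms compute from $f(y)$ both the digit
$y(0)$ and the new oracle $f(y^-)$. As $y^-\equiv_T x$, we can repeat, and
obtain $y(1),y(2),\dots$ in turn.
\end{proof}

\begin{remark}
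In closed form, let $R(w)$ be the digit $b$ that the above search returns on
oracle $w$, and let $S(w)=D_{R(w)}(w)$. Then
\[
y(n)=R\bigl(S^n(f(y))\bigr).
\]
This algorithm is built from three values of $u$. The pair $(i,j)$ in the first
paragraph depends on $y$, but the algorithm never uses it. Its only role is to
show that the search for $k$ ends.
\end{remark}

\begin{remark}
Several ingredients have precedents. Prepending digits, relying on finitely
many values of $u$, and letting one index serve two oracles all occur in
\cite{bard}. The scheme of reading a digit, shifting and repeating appears in
Steifer's work on Borel invariant functions \cite[Section 3]{steifer}, where a
digit is read by comparing tags attached to two outputs. Liu \cite[proof of
Proposition 2.3]{liu} points out that, for a UTI function on binary arrays,
this scheme recovers the input by a single algorithm, provided that a fixed
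finite part of the output determines one row of the input. What the present
proof adds is the comparison of $f(y(0)y)$ with $f(0y)$ and $f(1y)$, which
reads a digit assuming only that $f$ is not constant.

Bard develops the local approach further in his thesis \cite{thesis}, whose
full text we have not consulted. We claim no priority for the injectivity of
$f$ or for the existence of a single inverse.
\end{remark}

\section{An application}

Bard regards a Turing degree as a structure, equipped with the relation
``$y\equiv_T z$ via $(i,j)$'', and shows that embeddability between these
structures coincides with $\le_T$ \cite[Theorem 4.1]{bard}. An isomorphism
between two of them acts on reals as a UTI bijection with a UTI inverse. The
last sentence of Theorem~\ref{local} shows that every such bijection is
computable.

\begin{coroll}
Let $f$ be a bijection between two Turing degrees such that $f$ and $f^{-1}$
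are UTI. Then the two degrees are equal, and $f$ and $f^{-1}$ are restrictions
of Turing functionals.
\end{coroll}

\begin{proof}
Neither $f$ nor $f^{-1}$ is constant, so by Theorem~\ref{local} each is
inverted by a Turing functional. In particular, each degree computes the other.
\end{proof}

\section{Is doubling a digit needed?}

One might hope to shorten the proof further by using only the maps
$y\mapsto0y$ and $y\mapsto1y$. We close by showing that uniformity for these
two maps is not enough, even when $f$ is injective.

\begin{prop}
Let $x\in\can$ be non-computable. There are an injective $f:\dg x\to\can$, all
of whose values are computable, and functionals $P_0,P_1,D_0,D_1$ such that
$P_b(f(y))=f(by)$ and $D_b(f(by))=f(y)$ for all $y\equiv_T x$ and
$b\in\{0,1\}$.
\end{prop}

\begin{proof}
For $y\equiv_T x$ and $b\in\{0,1\}$, draw an edge labelled $a_b$ from $y$ to
$by$. Each vertex has exactly one incoming edge, so any cycle would be directed
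and would consist of periodic, hence computable, reals. The graph is therefore
a countable forest. Choose one root $r_m$ in each component.

For $y$ in the component of $r_m$, let $g(y)$ be the word read along the path
from $r_m$ to $y$, where an edge crossed backwards contributes $a_b^{-1}$. No
vertex has two incoming edges, or two outgoing edges with the same label. So
$g(y)$ is a reduced word in the free group on $a_0,a_1$, and $(m,g(y))$
determines $y$. In that group, $g(by)=g(y)a_b$.

Let $f(y)$ be the real whose only $1$ is at the code of $(m,g(y))$. The
functionals $P_b$ and $D_b$ locate this $1$ and multiply the word on the right
by $a_b$ and $a_b^{-1}$, respectively.
\end{proof}

\end{document}
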